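\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{On Horn's coincidence conjecture for polynomial and analytic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every compact convex set of dimension at least $4$ admits commuting polynomial self-maps $F, G$ such that $F(x) \neq G(x)$ at all its points. In dimension $3$ there are real analytic examples, and for convex bodies of dimension at least $8$ the maps can be polynomial automorphisms of the ambient space. For commuting real analytic maps, a relation $F^k = G^k$ forces a coincidence if and only if the dimension is at most $2$ or $k$ is a prime power.
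\end{abstract}

\maketitle

\section{Introduction}

In \cite{horn}, Horn conjectured that two commuting continuous self-maps $F, G$ of a nonempty compact convex subset $K$ of a Banach space always have a \emph{coincidence}, that is, a solution in $K$ of
\begin{equation}\label{eq:horn}
F(x) = G(x).
\end{equation}
He proved this for intervals. A coincidence is a weak substitute for a common fixed point, which need not exist even on an interval by the examples of Boyce \cite{boyce} and Huneke \cite{huneke}. We refer to \cite{hagopian, mcdowell} for the history of the problem.

The answer to questions of this kind depends on the class of maps. Commuting affine maps have a common fixed point by the Markov--Kakutani theorem. So do commuting self-maps of the closed disk that are holomorphic in the interior \cite{shields}, and this extends to strongly convex domains of $\C^n$ \cite{abate}. Commuting $C^1$ maps of an interval share a periodic point \cite{schwartz}, and commuting orientation preserving $C^1$ diffeomorphisms of the closed disk share a fixed point \cite{fhp}. In any dimension, \eqref{eq:horn} has a solution if $G$ is a homeomorphism of $K$ onto itself, because $G^{-1}F$ has a fixed point.

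The closest earlier result is due to Temur \cite{temur}, who recently disproved Horn's conjecture on an infinite product of disks in Hilbert space. His example is assembled from the coincidence free ladder of trees of Oversteegen and Rogers \cite{or} (see also \cite{hh}). The maps are built from retractions onto trees and shift an infinite sequence of coordinates, so the construction does not address regular maps or finite dimension.

In this article we show that the conjecture fails for polynomial maps, and that it does so on every compact convex set of dimension at least $4$. A \emph{convex body} is a compact convex subset of $\R^n$ with nonempty interior. We call a self-map of a Banach space \emph{polynomial} if it is a composition of continuous affine maps and a polynomial map between Euclidean spaces. In finite dimension this is the usual notion.

\begin{theorem}\label{thm:main}
Let $p, q \ge 2$ be coprime integers and let $K$ be a compact convex subset of a real Banach space $E$. In each of the cases below there are commuting maps $F, G \colon E \to E$ of the indicated class that send $K$ into $K$, satisfy $F^{pq} = G^{pq}$, and are such that
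\begin{equation}\label{eq:disjoint}
F^j(x) \neq G^j(x) \quad \text{for all } x \in K \text{ and all } j \ge 1 \text{ divisible by neither } p \text{ nor } q.
\end{equation}
\begin{itemize}
\item[(i)] $\dim K \ge 4$, and $F, G$ are polynomial.
\item[(ii)] $K$ is a convex body in $E = \R^n$, $n \ge 8$, and $F, G$ are polynomial automorphisms.
\item[(iii)] $K$ is a convex body in $E = \R^3$, and $F, G$ are real analytic.
\end{itemize}
\end{theorem}

The case $p = 2$, $q = 3$, $j = 1$ gives the following.

\begin{corollary}
There are two commuting polynomial self-maps of the closed unit ball of $\R^4$ that have the same sixth iterate and no coincidence. In particular, they have no common fixed point.
\end{corollary}

Among analytic maps with a common iterate, Theorem \ref{thm:main} reaches all the dimensions and all the exponents in which a counterexample can exist. A self-map of $K \subset \R^n$ is \emph{analytic} if it extends to a real analytic map on a neighborhood of $K$. We count $1$ as a prime power.

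\begin{theorem}\label{thm:sharp}
Let $K$ be a convex body in $\R^n$ and let $k \ge 1$. The following are equivalent:
\begin{itemize}
\item[(a)] Any two commuting analytic self-maps $F, G$ of $K$ with $F^k = G^k$ have a coincidence.
\item[(b)] $n \le 2$ or $k$ is a prime power.
\end{itemize}
\end{theorem}

We do not decide whether polynomial counterexamples exist in dimension $3$, or whether analytic counterexamples without a common iterate exist in dimension $2$.

The topological ingredient of Theorem \ref{thm:main} is due to Conner and Floyd \cite{cf}: a cyclic group of order $pq$ acts on $S^3$ without global fixed points and with an equivariant self-map of degree zero. Such maps were used in \cite{cf, kister} to produce fixed point free periodic maps of noncompact contractible spaces. Here they are combined with polynomial approximation and a quadratic shear, which moves the fixed point of a linear action out of an invariant convex set. The implication (b)$\Rightarrow$(a) rests on Smith theory and on an argument specific to analytic functions of two variables.

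Theorem \ref{thm:main} is reduced to Theorem \ref{thm:model}, stated in the next section and proved by a degree argument in Section \ref{sec:degree}. Section \ref{sec:analysis} contains the existence results for coincidences. The proofs of Theorems \ref{thm:main} and \ref{thm:sharp} are completed in Section \ref{sec:proof}.

\section{Setting}\label{sec:setting}

Fix coprime integers $p, q \ge 2$. Identify $\R^4$ with $\C^2$, denote its unit sphere by $S$, and consider the orthogonal map
\[
\sigma(z, w) = \left(e^{2\pi i/p} z,\; e^{2\pi i/q} w\right).
\]
It generates a cyclic group $\Gamma$ of order $pq$. A map is \emph{equivariant} if it commutes with $\sigma$. Observe that
\begin{equation}\label{eq:fixsigma}
\Fix(\sigma^j) = \{0\} \quad \text{if } j \text{ is divisible by neither } p \text{ nor } q.
\end{equation}
The group $\Gamma$ acts freely on $U = \{(z,w) \in S : zw \neq 0\}$, the complement in $S$ of two circles. The formula
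\begin{equation}\label{eq:coordinates}
(\alpha, \beta, t) \longmapsto \left(e^{i\alpha}\cos t,\; e^{i\beta} \sin t\right)
\end{equation}
identifies $U$ with $(\R/2\pi\Z)^2 \times (0, \pi/2)$. In particular, $U$ is connected. We fix a point $y \in U$ for the rest of the article.

Our commuting pairs come from the following elementary observation.

\begin{lemma}\label{lem:factor}
Let $\tau \colon Y \to Y$, $\iota \colon Y \to E$ and $\pi \colon E \to Y$ be maps of sets. Suppose that $\iota$ is injective and that $\pi\iota$ commutes with $\tau$. Then
\begin{equation}\label{eq:FG}
F = \iota\,\tau\,\pi \quad \text{and} \quad G = \iota\,\pi
\end{equation}
commute. Moreover, for $j \ge 1$, $F^j(x) = G^j(x)$ if and only if $\tau^j$ fixes $\pi(G^{j-1}(x))$.
\end{lemma}

\begin{proof}
We have $FG = \iota\tau(\pi\iota)\pi = \iota(\pi\iota)\tau\pi = GF$. In the same way,
\[
F^j = \iota\,\tau^j(\pi\iota)^{j-1}\pi = \iota\,\tau^j\,\pi\, G^{j-1},
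\]
while $G^j = \iota\,\pi\, G^{j-1}$. The last claim follows from the injectivity of $\iota$.
\end{proof}

A convex set invariant under $\sigma$ contains the origin, so the lemma has to be applied with a nonlinear $\iota$. What makes this possible is that equivariant polynomial maps can send large sets away from a whole ray.

\begin{theorem}\label{thm:model}
There is a compact set $M \subset \R^4$, with $\sigma(M) = M$ and disjoint from the ray $\{ty : t \ge 0\}$, that has the following property. For every compact set $L \subset \R^4 - \{0\}$ there is an equivariant real polynomial map $H \colon \R^4 \to \R^4$ such that $H(L) \subset \Int M$.
\end{theorem}

It is important that $M$ does not depend on $L$, since $L$ will be chosen in terms of $M$.

\section{Topological degree}\label{sec:degree}

\subsection{An equivariant map that omits an orbit}

We need the map of Conner and Floyd \cite{cf} in a form that is not surjective. We include a proof, based on Hopf's method of removing preimages.

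\begin{proposition}\label{prop:cf}
There is a continuous equivariant map $h \colon S \to S - \Gamma y$.
\end{proposition}

\begin{proof}
By the Chinese remainder theorem there are positive integers $a, b$ with
\[
a \equiv 1 \pmod p, \qquad a \equiv 0 \pmod q, \qquad b \equiv 0 \pmod p, \qquad b \equiv 1 \pmod q.
\]
Write $ab = mpq$. The map $h_0 \colon S \to S$ given by
\[
h_0\left(e^{i\alpha}\cos t,\; e^{i\beta}\sin t\right) = \left(e^{ia\alpha}\cos t,\; e^{ib\beta}\sin t\right), \qquad 0 \le t \le \pi/2,
\]
is continuous and equivariant, and $h_0^{-1}(U) = U$. In the coordinates \eqref{eq:coordinates} we see that $h_0 \colon U \to U$ is an orientation preserving covering with $ab$ sheets. Hence $h_0^{-1}(\Gamma y)$ consists of $ab$ free orbits, each of which is mapped bijectively onto $\Gamma y$. Since $ab = m \cdot \#\Gamma y$, we can form a set $Z$ containing one point of each of these orbits in such a way that
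\begin{equation}\label{eq:balanced}
\text{every point of } \Gamma y \text{ has exactly } m \text{ preimages in } Z.
\end{equation}

The points of $Z$ have distinct images in the $3$--manifold $U/\Gamma$. Take a smooth path in $U$ through all of them. By general position, after a small perturbation that keeps it passing through $Z$, its projection to $U/\Gamma$ is an embedded arc. A closed regular neighborhood of this arc is a $3$--ball, and it lifts to a closed ball $B \subset U$ with $Z \subset \Int B$. The translates $\sigma^i(B)$, $0 \le i < pq$, are pairwise disjoint. In particular, $B \cap h_0^{-1}(\Gamma y) = Z$.

Consider $h_0$ as a map of pairs $(B, \partial B) \to (S, S - \Gamma y)$. By excision, $H_3(S, S - \Gamma y) \cong \Z^{pq}$, with one generator for each point of $\Gamma y$. The local degree of $h_0$ at each point of $Z$ is $1$. By \eqref{eq:balanced}, the image of the fundamental class of $(B, \partial B)$ is therefore $(m, \ldots, m)$. In the exact sequence
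\[
H_3(S) \longrightarrow H_3(S, S - \Gamma y) \xrightarrow{\ \partial\ } H_2(S - \Gamma y),
\]
this element is the image of $m[S]$, so it is annihilated by $\partial$. Thus $h_0|_{\partial B}$ represents $0$ in $H_2(S - \Gamma y)$. The complement of a finite set in $S^3$ is simply connected. By the Hurewicz theorem, $h_0|_{\partial B}$ extends to a continuous map $h_1 \colon B \to S - \Gamma y$.

Define $h$ to be $\sigma^i h_1 \sigma^{-i}$ on $\sigma^i(B)$, and $h_0$ outside these balls. The definitions agree on the boundary spheres because $h_0$ is equivariant. So $h$ is continuous and equivariant. It omits $\Gamma y$ because $h_0^{-1}(\Gamma y)$ is contained in the union of the balls.
\end{proof}

\subsection{Polynomial approximation}

\begin{proof}[Proof of Theorem \ref{thm:model}]
The set $N = h(S)$ is compact, $\sigma$--invariant and disjoint from the closed ray through $y$. Take $\epsilon > 0$ smaller than the distance from $N$ to that ray, and let $M$ be the closed $\epsilon$--neighborhood of $N$ in $\R^4$. It is invariant because $\sigma$ is orthogonal.

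Given $L$, choose a shell $W = \{r_1 \le |x| \le r_2\}$ with $r_1 > 0$ that contains $L$. By the Weierstrass theorem there is a polynomial map $H_0$ such that $|H_0(x) - h(x/|x|)| < \epsilon$ on $W$. The average
\[
H = \frac{1}{pq} \sum_{i=0}^{pq-1} \sigma^{-i} H_0\, \sigma^i
\]
is polynomial and equivariant. It satisfies the same estimate, since $W$ is invariant, $\sigma$ is orthogonal and $x \mapsto h(x/|x|)$ is equivariant. Hence $H(W) \subset \Int M$.
\end{proof}

\section{Local analysis at coincidence values}\label{sec:analysis}

In this section $F, G$ are commuting continuous self-maps of a convex body $K \subset \R^n$ with a common iterate. A \emph{coincidence value} of two self-maps $f, g$ of $K$ is a point of the form $f(x) = g(x)$, with $x \in K$.

\subsection{A periodic map of the inverse limit}

We use the standard passage from coincidences to fixed points on an inverse limit, as in \cite{or, hh}. Let
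\[
X = \{(x_0, x_1, \ldots) \in K^{\mathbb N} : G(x_{i+1}) = x_i \text{ for all } i\}.
\]
This is a nonempty compact metrizable space of dimension at most $n$. By the continuity of \v{C}ech cohomology, it has the \v{C}ech cohomology of a point with any coefficients. Since $F$ and $G$ commute, the formula $T(x)_i = F(x_{i+1})$ defines a continuous map $T \colon X \to X$, and $T^j(x)_i = F^j(x_{i+j})$. As $x_i = G^j(x_{i+j})$, we obtain:
\begin{equation}\label{eq:values}
\text{every coordinate of a fixed point of } T^j \text{ is a coincidence value of } F^j \text{ and } G^j.
\end{equation}
Suppose that for some $k \ge 1$ and $m \ge 0$
\begin{equation}\label{eq:relation}
F^k G^m = G^{k+m} \quad \text{on } K.
\end{equation}
Then $T^k(x)_i = F^kG^m(x_{i+k+m}) = x_i$, so $T^k = \id$.

We recall a theorem of P.~A.~Smith; see \cite[Chapter III, \S 7]{bredon}.

\begin{theorem}[Smith]\label{thm:smith}
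Let $r$ be a prime and let $X$ be a finite dimensional compact metrizable space with the \v{C}ech cohomology of a point with coefficients in $\Z/r$. If the order of a homeomorphism of $X$ is a power of $r$, then its fixed point set also has the \v{C}ech cohomology of a point with coefficients in $\Z/r$. In particular, this set is nonempty and connected.
\end{theorem}

Together with \eqref{eq:values} for $j = 1$, it gives:

\begin{corollary}\label{cor:primepower}
If \eqref{eq:relation} holds with $k$ a prime power, then $F$ and $G$ have a coincidence.
\end{corollary}

\subsection{Planar results}

The dimension enters through the next lemma. It says that the real line spanned by a complex valued analytic function of two real variables varies continuously away from a finite set.

\begin{lemma}\label{lem:direction}
Let $\psi$ be a complex valued real analytic function, not identically zero, on a connected open neighborhood of a compact set $K \subset \R^2$. There is a finite set $P \subset K$ such that the function $(\psi/|\psi|)^2$, defined where $\psi \neq 0$, has a limit at every point of $K - P$.
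\end{lemma}

\begin{proof}
Let $x \in K$. The ring of germs at $x$ of real valued analytic functions is a unique factorization domain. So we can write $\psi = d\,(u + iv)$ near $x$, where $d, u, v$ are real valued and analytic and the germs $u, v$ are coprime. Coprime germs in two variables have no common zero in some punctured neighborhood of $x$. There,
\[
\left(\frac{\psi}{|\psi|}\right)^2 = \frac{(u + iv)^2}{u^2 + v^2}
\]
wherever $\psi \neq 0$, and the right hand side is continuous on the whole punctured neighborhood. The lemma follows from the compactness of $K$.
\end{proof}

\begin{proposition}\label{prop:plane}
Let $F, G$ be commuting analytic self-maps of a convex body $K \subset \R^2$. If \eqref{eq:relation} holds for some $k \ge 1$ and $m \ge 0$, then $F$ and $G$ have a coincidence.
\end{proposition}

\begin{proof}
Let $k$ be the least positive integer for which \eqref{eq:relation} holds for some $m$. By Corollary \ref{cor:primepower} we may assume that $k$ has an odd prime factor $r$. Put $j = k/r$, $f = F^j$ and $g = G^j$. We claim that $f$ and $g$ have only finitely many coincidence values.

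Consider the analytic maps
\[
u_l = f^{\,l} g^{\,r-1-l} G^m \colon K \to \R^2, \qquad 0 \le l \le r-1.
\]
They satisfy $u_l \circ f = u_{l+1} \circ g$, with indices modulo $r$. For $l < r-1$ this is commutativity, and for $l = r-1$ it is \eqref{eq:relation}. For each $r$--th root of unity $\omega$, the $\C^2$--valued map $\Psi_\omega = \sum_l \omega^{-l} u_l$ thus satisfies $\Psi_\omega \circ f = \omega\, \Psi_\omega \circ g$.

Suppose that $\Psi_\omega \circ g$ vanished on $K$ for every $\omega \neq 1$. By Fourier inversion, all the maps $u_l \circ g$ would be equal. The equality $u_1 \circ g = u_0 \circ g$ reads
\[
F^j G^{m'} = G^{j + m'}, \qquad m' = (r-1)j + m,
\]
which contradicts the minimality of $k$. So there are $\omega \neq 1$ and a coordinate $\psi$ of $\Psi_\omega$ such that
\begin{equation}\label{eq:eigen}
\psi \circ f = \omega\, \psi \circ g \quad \text{on } K, \qquad \psi \circ g \not\equiv 0 \quad \text{on } K.
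\end{equation}
Let $P$ be the finite set that Lemma \ref{lem:direction} associates to $\psi$.

Assume that $f(x) = g(x) \notin P$ for some $x \in K$. The function $\psi \circ g$ is analytic and $K$ is the closure of its connected interior, so there is a sequence $x_\nu \to x$ in $K$ with $\psi(g(x_\nu)) \neq 0$. By \eqref{eq:eigen}, $\psi(f(x_\nu)) \neq 0$ and
\[
\left(\frac{\psi}{|\psi|}\right)^2 (f(x_\nu)) = \omega^2 \left(\frac{\psi}{|\psi|}\right)^2 (g(x_\nu)).
\]
The sequences $f(x_\nu)$ and $g(x_\nu)$ converge to the same point of $K - P$, where $(\psi/|\psi|)^2$ has a limit of modulus $1$. Hence $\omega^2 = 1$, which is impossible because $r$ is odd and $\omega \neq 1$. Therefore all the coincidence values of $f$ and $g$ lie in $P$, and the claim is proved.

By \eqref{eq:values}, $\Fix(T^j)$ is contained in $P^{\mathbb N}$, so it is totally disconnected. Since $(T^j)^r = \id$, it is also nonempty and connected by Theorem \ref{thm:smith}. It is then a single point. The map $T$ preserves $\Fix(T^j)$, so it fixes this point, and \eqref{eq:values} provides a coincidence of $F$ and $G$.
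\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:sharp}}\label{sec:proof}

We return to the notation of Section \ref{sec:setting}, and let $M$ be the set from Theorem \ref{thm:model}. Choose orthonormal coordinates $x = (x', x_4) \in \R^3 \times \R$ in which $y = (0, -1)$. Since $M$ misses the ray through $y$, the function $|x'|$ has a positive lower bound on the compact set $M \cap \{x_4 \le 0\}$. For $c$ large enough, the polynomial automorphism
\[
\varphi(x', x_4) = \left(x',\; x_4 + c\,|x'|^2\right)
\]
therefore satisfies
\begin{equation}\label{eq:shear}
\varphi(0) = 0, \qquad \varphi(M) \subset \{x_4 > 0\}.
\end{equation}
The following lemma fits a convex set between $\varphi(M)$ and this half-space.

\begin{lemma}\label{lem:position}
Let $\Delta \subset K_0$ be convex bodies in $\R^n$, and let $\lambda$ be a nonzero linear functional whose minimum on $K_0$ is attained at a point of $\Delta$. For every compact set $C \subset \{\lambda > 0\}$ there is an affine automorphism $A$ of $\R^n$ such that
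\[
C \subset A(\Delta) \subset A(K_0) \subset \{\lambda > 0\}.
\]
\end{lemma}

\begin{proof}
After translating $\Delta$ and $K_0$, we may assume that the minimum is attained at $0 \in \Delta$. Then $\lambda$ is positive on $\Int \Delta$. Choose linear coordinates $(\xi, t) \in \R^{n-1} \times \R$ such that $t$ is a positive multiple of $\lambda$ and $(0,1) \in \Int \Delta$. By convexity, $\Delta$ contains a cone $\{0 \le t \le 1,\ |\xi| \le \rho t\}$ with $\rho > 0$. Take $\delta, R > 0$ such that $2\delta \le t \le R$ and $|\xi| \le R$ on $C$, and put
\[
A(\xi, t) = \left(\frac{R^2}{\rho\delta}\,\xi,\; \delta + Rt\right).
\]
On $A^{-1}(C)$ we have $\delta/R \le t \le 1$ and $|\xi| \le \rho\delta/R$, so $A^{-1}(C)$ lies in the cone. On $A(K_0)$ we have $t \ge \delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In each case we construct $Y, \tau, \iota, \pi$ as in Lemma \ref{lem:factor}, with $\tau^{pq} = \id$, and a $\tau$--invariant set $M' \subset Y$ such that
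\begin{equation}\label{eq:goal}
\pi(K) \subset M', \qquad \iota(M') \subset K, \qquad \Fix(\tau^j) \cap M' = \emptyset \ \text{ if } p \nmid j \text{ and } q \nmid j.
\end{equation}
The maps $F, G$ defined by \eqref{eq:FG} then send $K$ into $K$. By Lemma \ref{lem:factor} they commute, $F^{pq} = G^{pq}$, and \eqref{eq:disjoint} holds.

\medskip
\textbf{Case (i).} Since $\dim K \ge 4$, the Hahn--Banach theorem gives a continuous linear map $\Lambda \colon E \to \R^4$ such that $K_0 = \Lambda(K)$ is a convex body. Choose $v_0 \in K$ such that $\Lambda v_0$ minimizes $x_4$ on $K_0$. Then choose $v_1, \ldots, v_4 \in K$ such that $\Lambda v_0, \ldots, \Lambda v_4$ are the vertices of a $4$--simplex $\Delta$. Let $s \colon \R^4 \to E$ be the affine map with $s(\Lambda v_l) = v_l$ for all $l$. It satisfies $\Lambda s = \id$ and $s(\Delta) \subset K$.

By \eqref{eq:shear} and Lemma \ref{lem:position}, there is an affine automorphism $A$ with
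\[
\varphi(M) \subset A(\Delta) \subset A(K_0) \subset \{x_4 > 0\}.
\]
The compact set $L = \varphi^{-1}A(K_0)$ does not contain $0$. Let $H$ be the map that Theorem \ref{thm:model} provides for $L$, and set
\[
Y = \R^4, \qquad \tau = \sigma, \qquad M' = M, \qquad \iota = s\,A^{-1}\varphi, \qquad \pi = H\,\varphi^{-1}A\,\Lambda.
\]
The map $\iota$ is injective and $\pi\iota = H$ commutes with $\sigma$. Moreover, $\pi(K) = H(L) \subset M$ and $\iota(M) \subset s(\Delta) \subset K$. The last condition in \eqref{eq:goal} follows from \eqref{eq:fixsigma}, because $0 \notin M$. The maps $F$ and $G$ are polynomial.

\medskip
\textbf{Case (ii).} Write the points of $\R^n$ as $(x, u, v) \in \R^4 \times \R^4 \times \R^{n-8}$. Let $D$ be the closed unit ball of $\R^{n-4}$, and set
\[
Y = \R^n, \qquad \tau(x,u,v) = (\sigma x, \sigma u, v), \qquad M' = M \times D, \qquad \hat\varphi(x,u,v) = (\varphi(x), u, v).
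\]
Lemma \ref{lem:position}, with $\Delta = K_0 = K$, gives an affine automorphism $A$ such that
\[
\hat\varphi(M') \subset A(K) \subset \{x_4 > 0\}.
\]
Put $\iota = A^{-1}\hat\varphi$, so that $\iota(M') \subset K$. The projection $L$ of the compact set $\iota^{-1}(K)$ to the first factor does not contain $0$. Let $H$ be the map that Theorem \ref{thm:model} provides for $L$. We make it invertible by the usual H\'enon construction:
\[
\hat H(x, u, v) = \left(H(x) + \eta u,\; \eta x,\; \eta v\right), \qquad \eta > 0.
\]
This map commutes with $\tau$ and has the polynomial inverse
\[
(x,u,v) \longmapsto \eta^{-1}\left(u,\; x - H(u/\eta),\; v\right).
\]
Since $H(L)$ is a compact subset of $\Int M$, we have $\hat H(\iota^{-1}(K)) \subset M'$ for small $\eta$. Set $\pi = \hat H \iota^{-1}$. Then $\pi\iota = \hat H$ and \eqref{eq:goal} holds, again by \eqref{eq:fixsigma}. The maps $F$ and $G$ are compositions of polynomial automorphisms.

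\medskip
\textbf{Case (iii).} Apply Theorem \ref{thm:model} to $L = S$. The map $H_1 = H/|H| \colon S \to S$ is real analytic and equivariant. It omits $y$, hence the whole orbit $\Gamma y$. Set
\[
Y = S - \Gamma y, \qquad \tau = \sigma|_Y, \qquad M' = H_1(S).
\]
The set $M'$ is a compact invariant subset of $Y$. Let $\chi \colon S - \{y\} \to \R^3$ be the stereographic projection from $y$, followed by an affine automorphism chosen so that $\chi(M') \subset K$. Put $\iota = \chi|_Y$ and $\pi = H_1 \chi^{-1}$. Then $\pi\iota = H_1|_Y$ commutes with $\tau$, and \eqref{eq:goal} holds. The maps $F$ and $G$ are real analytic on $\R^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Assume (b). If $k$ is a prime power, (a) follows from Corollary \ref{cor:primepower}. If $n = 2$, it follows from Proposition \ref{prop:plane}. If $n = 1$, it follows from Horn's theorem that two commuting continuous self-maps of a compact interval have a coincidence \cite{horn}.

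If (b) fails, then $n \ge 3$ and $k = pq$ for some coprime $p, q \ge 2$. Parts (i) and (iii) of Theorem \ref{thm:main} give commuting analytic self-maps of $K$ with $F^k = G^k$ and no coincidence, so (a) fails.
\end{proof}

\end{document}
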